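# The sharp pathwise rate for random walk approximation of forward–backward SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scheme obtained by replacing the Brownian motion in a forward–backward SDE by a simple random walk with time step $h$. Geiss, Labart and Luoto proved a fixed-time $L^2$ rate of at most $h^{1/4}$ for smooth, elliptic, scalar equations. We prove the pathwise $L^p$ rate $h^{1/2}\log(1/h)$ for Lipschitz data, in all dimensions and without ellipticity. The coupling does not depend on the coefficients, and no coupling gives a better rate. The first step is a Komlós–Major–Tusnády theorem for SDEs with Lipschitz coefficients.

## 1. Introduction

### 1.1 The equation and the scheme

Let $B$ be a $q$-dimensional Brownian motion, and let $(X,Y,Z)$, with values in $\mathbb R^d\times\mathbb R^{d'}\times\mathbb R^{d'\times q}$, solve
$$
\begin{aligned}
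X_t&=x_0+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dB_s,\\
Y_t&=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dB_s .
\end{aligned}
$$
Put $h=T/n$ and $t_k=kh$. Let $\chi_1,\chi_2,\dots$ be independent and uniform on $\{-1,1\}^q$. Set $W_k=\sqrt h(\chi_1+\dots+\chi_k)$ and $\Delta W_k=W_{k+1}-W_k$. Write $\mathbb E_k$ for conditional expectation given $\mathcal G_k=\sigma(\chi_1,\dots,\chi_k)$. The scheme is
$$
\begin{aligned}
&\bar X_0=x_0,\qquad \bar X_{k+1}=\bar X_k+h\,b(t_{k+1},\bar X_k)+\sigma(t_{k+1},\bar X_k)\Delta W_k,\qquad \bar Y_n=g(\bar X_n),\\
&\bar Z_k=h^{-1}\mathbb E_k[\bar Y_{k+1}\Delta W_k^{\top}],\qquad
\bar Y_k=\mathbb E_k\bar Y_{k+1}+h\,f(t_{k+1},\bar X_k,\bar Y_k,\bar Z_k).
\end{aligned}
$$
With $k(t)=\lfloor t/h\rfloor$, put $(X^n_t,Y^n_t,Z^n_t)=(\bar X_{k(t)},\bar Y_{k(t)},\bar Z_{k(t)})$. In dimension one this is exactly the scheme of [11].

### 1.2 Previous results

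Convergence of random walk schemes for BSDEs was proved by Briand, Delyon and Mémin [2]. The following rates are known, all in dimension one.

* **Diffusion $X$.** Geiss, Labart and Luoto [11] use the Skorokhod embedding and prove
$$\|Y_t-Y_t^n\|_2+\|Z_t-Z^n_t\|_2\le Ch^{\frac14\wedge\frac\gamma2}.$$
They assume that $b,\sigma$ are bounded, that $\sigma$ is uniformly elliptic, that $b,\sigma,f$ have bounded Lipschitz spatial derivatives of orders one and two, and that $g''$ is locally $\gamma$-Hölder.
* **$X=B$ and $\alpha$-Hölder $g$, at fixed times.** The Skorokhod embedding gives $h^{\alpha/4}$ [10]. Briand, Geiss, Geiss and Labart [3] obtain $h^{\alpha/2}$ for the Wasserstein distance between one-time marginals.
* **$X=B$ and $\alpha$-Hölder $g$, pathwise.** Djehiche, Geiss, Geiss, Labart and Nykänen [6] use the Komlós–Major–Tusnády (KMT) coupling. For any $\beta>1/2$ they obtain $h^{\alpha/2}\log^{\alpha\vee\beta}(1/h)$ for $Y$ in the supremum norm, and $h^{\alpha/2}\log^{\alpha+\beta}(1/h)$ for $Z$ in $L^2(dt)$.

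The authors of [6] list two open problems: a diffusion as forward process, for which a KMT estimate was missing, and higher dimensions. For forward equations alone, [1] gives path-space rates arbitrarily close to $1/4$ for random-bit approximations of general scalar diffusions. Strong diffusion approximations under other assumptions appear in [9, 13].

### 1.3 New results

Fix $L\ge1$ and $\alpha\in(0,1]$. We use three hypotheses.

**(F)** $|b(t,0)|+|\sigma(t,0)|\le L$, and
$$|b(t,x)-b(t',x')|+|\sigma(t,x)-\sigma(t',x')|\le L(|t-t'|^{1/2}+|x-x'|).$$

**(B$_\alpha$)** $|g(0)|+|f(t,0,0,0)|\le L$, $\ |g(x)-g(x')|\le L(1+|x|+|x'|)^L|x-x'|^\alpha$, and
$$|f(t,x,y,z)-f(t',x',y',z')|\le L\big(|t-t'|^{\alpha/2}+|x-x'|^\alpha+|x-x'|+|y-y'|+|z-z'|\big).$$

**(S)** (F) and (B$_1$) hold. The first spatial derivatives of $b,\sigma,f$ exist and are $L$-Lipschitz in $(x,y,z)$, and $|\nabla g(x)-\nabla g(x')|\le L(1+|x|+|x'|)^L|x-x'|$. In addition, at least one of the following holds:

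* (a) $|\sigma|\le L$ and $\sigma\sigma^\top\ge L^{-1}\mathrm{Id}$;
* (b) the first spatial derivatives of $b,\sigma,f$ are $\frac12$-Hölder in $t$ with constant $L$.

The assumptions of the main theorem of [11] imply (S) with (a). Throughout,
$$\varepsilon=\sqrt h\,\log(1/h).$$

**Theorem 1.** There is a coupling of $B$ and $W$, depending only on $n,T,q$, such that the following hold for all $p\in[2,\infty)$ and $h\le h_0$. The constants $h_0,m$ depend only on $L,T,\alpha$ and the dimensions, and $C$ depends also on $p$.

(i) Under (F),
$$\Big\|\sup_{t\le T}|X_t-X^n_t|\Big\|_p\le C(1+|x_0|)\,\varepsilon .$$

(ii) Under (F) and (B$_\alpha$),
$$\Big\|\sup_{t\le T}|Y_t-Y^n_t|\Big\|_p+\Big\|\Big(\int_0^T|Z_t-Z^n_t|^2dt\Big)^{1/2}\Big\|_p\le C(1+|x_0|)^m\,\varepsilon^\alpha .$$

(iii) Under (S), for the continuous version of $Z$,
$$\Big\|\sup_{t<T}|Z_t-Z^n_t|\Big\|_p\le C(1+|x_0|)^m\,\varepsilon .$$

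(iv) For each of the three suprema above, there are data satisfying (S) and $c>0$ such that, under every coupling, the supremum has expectation at least $c\varepsilon$ for all large $n$.

The result of [11] also improves for the coupling used there.

**Corollary 2.** Let $d=d'=q=1$, let (S) hold, and let $b,\sigma$ satisfy Assumption 2.1 of [11]. Under the Skorokhod embedding, for every $p<\infty$,
$$\sup_{t<T}\big(\|Y_t-Y^n_t\|_p+\|Z_t-Z^n_t\|_p\big)\le C(1+|x_0|)^m h^{1/4}.$$

Thus no Hölder continuity of $g''$ is needed, and the term $h^{\gamma/2}$ disappears.

Theorem 1 answers both questions of [6] for equations without mean-field terms. We do not recover the mean-field and exponential-tail statements of [6], or the logarithm-free marginal bounds of [3] for $X=B$. Optimality is claimed only as stated in (iv).

**Method.** The coupling is the dyadic one of [12]. Since $B$ and $W$ are not martingales in a common filtration, the usual stability estimates do not apply. We attach a separate Gaussian walk to every dyadic interval, and decompose the error into one martingale for each dyadic level, as in Lê's stochastic sewing lemma [15]. Each level costs $\sqrt h$. A second decomposition of this kind produces a process adapted to the walk which stays close to $(Y,Z)$ and almost solves the discrete BSDE.

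### 1.4 Conventions

We assume $h\le1/e$, so $\sqrt h\le\varepsilon\le1$. Constants depend on $T$ only through an upper bound. The symbol $\varpi=\varpi(x)$ denotes a function $C(1+|x|)^m$ that may change from line to line. We write $\xi=\mathcal O(a)$ if
$$\|\xi\|_p\le C_p(1+|x_0|)^m a\quad\text{for all }p<\infty,$$
with $m$ independent of $p$. By Hölder's inequality, $\mathcal O(a)\mathcal O(a')=\mathcal O(aa')$.

We freely use the standard $L^p$ moment and stability estimates for Lipschitz SDEs, Euler schemes and BSDEs, and the Burkholder–Davis–Gundy (BDG) inequality. We also use the dual Doob inequality: $\|\sum_k\mathbb E_kA_k\|_p\le p\|\sum_kA_k\|_p$ for $A_k\ge0$ and $p\ge1$.

Put $b_k=b(t_{k+1},\cdot)$ and $\sigma_k=\sigma(t_{k+1},\cdot)$. A *dyadic interval of level $j$* is an integer interval $I=[i,l]$ with $i\in2^j\mathbb N_0$ and $l=i+2^j$. Its duration is $H_j=2^jh$, its left and right halves are $I_1,I_2$, and $\pi^I_k=(k-i)/2^j$. Only levels with $H_j\le2T$ occur. There are at most $C\log(1/h)$ of them, and $\sum_jH_j^\gamma\le C_\gamma$ for each $\gamma>0$.

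## 2. The coupling

We use two results of Chatterjee [4, Theorems 3.1 and 3.2]. There are universal constants $c,\theta_0>0$ with the following properties. Let $S$ be a sum of $N$ independent symmetric signs.

* **(C1)** $S$ can be coupled with $G\sim\mathcal N(0,N)$ so that $\mathbb Ee^{\theta_0|G-S|}\le c$.
* **(C2)** Let $N$ be even, and let $\tilde S$ be the sum of the first $N/2$ signs minus the sum of the others. For each possible value $s$ of $S$, the conditional law of $\tilde S$ given $S=s$ can be coupled with $\tilde G\sim\mathcal N(0,N)$ so that
$$\mathbb Ee^{\theta|\tilde G-\tilde S|}\le\exp(c+c\theta^2s^2/N),\qquad 0\le\theta\le\theta_0 .$$

(For $N=2$, the independent coupling gives (C2).)

Fix $J$. For each dyadic $I=[i,l]\subseteq[0,2^J]$ of level $j$, put $S_I=W_l-W_i$. Apply (C1) and (C2) in each coordinate, using fresh independent auxiliary randomness for every application, and scale by $\sqrt h$. This gives two $\mathcal N(0,H_j\mathrm{Id})$ vectors:

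* $G_I$, a function of $S_I$ and auxiliary randomness;
* for $j\ge1$, $\tilde G_I$, a function of $(S_{I_1},S_{I_2})$ and auxiliary randomness, which is independent of $S_I$.

They satisfy
$$\delta_I:=G_I-S_I=\mathcal O(\sqrt h),\qquad \tilde\delta_I:=\tilde G_I-(S_{I_1}-S_{I_2})=\mathcal O(\sqrt h).$$

The vectors $(\tilde G_{I'})_{I'\subseteq I}$ and $S_I$ are mutually independent. Indeed, by induction, the families belonging to $I_1$ and $I_2$ are independent of each other and of $(S_{I_1},S_{I_2})$. They are therefore independent of $(\tilde G_I,S_I)$, whose two components are independent.

Let $B^I$ be the path indexed by $I$ that starts at $0$, has total increment $G_I$, and has the following property: for each dyadic $I'\subseteq I$ of positive level, its increment on $I_1'$ minus its increment on $I'_2$ is $\tilde G_{I'}$. By orthogonality of the Haar basis, $B^I$ is a *Gaussian walk*, meaning that its increments are independent $\mathcal N(0,h\,\mathrm{Id})$ vectors.

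On $I_1$ and $I_2$ respectively, $B^I$ has the same increments as
$$B^{I_1}+a_1\pi^{I_1}\quad\text{and}\quad B^{I_2}+a_2\pi^{I_2},\tag{2.1}$$
where
$$a_1=\tfrac12(\delta_I+\tilde\delta_I)-\delta_{I_1},\qquad a_2=\tfrac12(\delta_I-\tilde\delta_I)-\delta_{I_2}.$$
This holds because the Haar coefficients and total increments agree.

Let $\mathcal H_k$ be generated by $\mathcal G_k$ and the auxiliary randomness of the dyadic intervals contained in $[0,k]$. For $I=[i,l]$, the pair consisting of $B^I$ and the increments of $W$ on $I$ is $\mathcal H_l$-measurable and independent of $\mathcal H_i$.

Finally, interpolate $B^{[0,2^J]}$ by independent Brownian bridges to obtain $B$. For Theorem 1 we take the least $J$ with $2^J\ge n$.

**Lemma 3.** We have $\max\sum_{j=1}^J|\tilde\delta_{I^j}|=\mathcal O(\varepsilon)$, where the maximum is over chains $I^1\subset\dots\subset I^J=[0,2^J]$ with $I^j$ of level $j$.

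*Proof.* Consider one coordinate, rescale to unit steps, and fix a chain. Given $S_{I^j}$ and all $S_{I^{j'}},\tilde\delta_{I^{j'}}$ with $j'>j$, the law of $\tilde\delta_{I^j}$ depends only on $S_{I^j}$. Successive conditioning and (C2) give
$$\mathbb E\exp\sum_j\big(\theta|\tilde\delta_{I^j}|-c-c\theta^22^{-j}S_{I^j}^2\big)\le1 .$$
Let $\gamma_j$ be independent standard normal variables, independent of the walk. Use $\cosh x\le e^{x^2/2}$ and $\sum_{k\in\mathbb Z}2^{-|k|/2}<6$. For $0<\eta<1/12$,
$$
\mathbb Ee^{\eta\sum_j2^{-j}S_{I^j}^2}
=\mathbb Ee^{\sqrt{2\eta}\sum_j\gamma_j2^{-j/2}S_{I^j}}
\le\mathbb Ee^{\eta\sum_{j,j'}\gamma_j\gamma_{j'}2^{-|j-j'|/2}}
\le(1-12\eta)^{-J/2}.
$$
For a small fixed $\theta$, Cauchy–Schwarz gives $\mathbb E\exp(\frac\theta2\sum_j|\tilde\delta_{I^j}|)\le C^J$. There are at most $2^J$ chains, so the maximum has $L^p$ norm at most $C_p(J+1)$. ∎

## 3. The forward equation

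In this section, (F) is needed only with $(|t-t'|+h)^{1/2}$ in place of $|t-t'|^{1/2}$. Extend the coefficients constantly in time beyond $T$.

**Proposition 4.** Let $H=2^Jh\le2T$, and run $X$ and $X^n$ up to time $H$ under the above coupling. Put $D=X^n_H-X_H$ and $\delta=\delta_{[0,2^J]}$. Then
$$\sup_{t\le H}|X_t-X_t^n|=\mathcal O(\varepsilon),\qquad D=-\sigma_0(x_0)\delta+\mathcal O(\varepsilon\sqrt H),\qquad \mathbb ED=\mathcal O(\varepsilon H).$$
The bounds are linear in $1+|x_0|$.

This contains Theorem 1(i). Dividing the state by $1+|x_0|$ preserves (F), so we may assume $|x_0|\le1$.

For a path $\omega$ on a dyadic interval $I=[i,l]$, let $\Phi^I_k(y;\omega)$ be the solution of
$$x_i=y,\qquad x_{k+1}=x_k+hb_k(x_k)+\sigma_k(x_k)(\omega_{k+1}-\omega_k).$$

**Lemma 5.** Let $I=[i,l]$ have level $j$, and let $\omega$ be a Gaussian walk on $I$.

(a) If $(y,y')$ is independent of $\omega$, then for $p\ge2$
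$$\big\|\max_k|\Phi^I_k(y';\omega)-\Phi^I_k(y;\omega)-(y'-y)|\big\|_p\le C\sqrt{H_j}\,\|y'-y\|_p .$$

(b) Let $y=\mathcal O(1)$ be independent of $\omega$. Let $z,a=\mathcal O(\sqrt h)$ be random vectors, which may depend on $(y,\omega)$ in any way. If $\max_k|\Phi^I_k(y+z;\omega+a\pi^I)|=\mathcal O(1)$, then
$$\max_k\big|\Phi^I_k(y+z;\omega+a\pi^I)-\Phi^I_k(y;\omega)-z-\sigma_i(y)a\pi^I_k\big|=\mathcal O(\sqrt{hH_j}).$$

*Proof.* Part (a) is the usual BDG and Gronwall estimate.

For (b), first let $\theta=(z,a)$ be deterministic. Put
$$x^\theta_k=\Phi^I_k(y+z;\omega+a\pi^I),\qquad \Psi_k(\theta)=x_k^\theta-x_k^0-z-\sigma_i(y)a\pi^I_k .$$
Then $x^\theta$ is an adapted Euler scheme with an extra drift $2^{-j}\sigma_k(\cdot)a$ in each of its $2^j$ steps. For $|\theta|,|\theta'|\le\varrho\le1$, BDG and Gronwall give
$$\max_k|x_k^\theta-x_k^{\theta'}|=\mathcal O(|\theta-\theta'|),\qquad\max_k|x_k^\theta-y|=\mathcal O(\sqrt{H_j}+\varrho).$$
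The process $\Psi(\theta)-\Psi(\theta')$ starts at zero, and its $k$-th increment is
$$h[b_k(x_k^\theta)-b_k(x_k^{\theta'})]+[\sigma_k(x_k^\theta)-\sigma_k(x_k^{\theta'})](\omega_{k+1}-\omega_k+2^{-j}a)+2^{-j}[\sigma_k(x_k^{\theta'})-\sigma_i(y)](a-a').$$
Hence $\max_k|\Psi_k(\theta)-\Psi_k(\theta')|=\mathcal O((\sqrt{H_j}+\varrho)|\theta-\theta'|)$. Since $\Psi(0)=0$, Kolmogorov's continuity theorem, with $p>d+q$ and after rescaling to the unit ball, gives
$$\sup_{|\theta|\le\varrho}\max_k|\Psi_k(\theta)|=\mathcal O\big((\sqrt{H_j}+\varrho)\varrho\big).\tag{3.1}$$

Now let $\theta$ be random. On $\{|\theta|\le\sqrt h\}$, use (3.1) directly. For $r\ge1$, the indicator of $\{2^{r-1}\sqrt h<|\theta|\le(2^r\sqrt h)\wedge1\}$ is $\mathcal O(2^{-3r})$, by Markov's inequality. By (3.1), this event contributes $\mathcal O(2^{-r}\sqrt{hH_j})$, which is summable in $r$. Finally, $\mathbf 1_{\{|\theta|>1\}}=\mathcal O(h)$, and $\max_k|\Psi_k(\theta)|=\mathcal O(1)$ by assumption. ∎

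*Proof of Proposition 4.* Fix $p\ge4$. For dyadic $I=[i,l]$, define
$$X^I=\Phi^I(\bar X_i;B^I),\quad\sigma_I=\sigma_i(\bar X_i),\quad e^I_k=X^I_k-\bar X_k-\sigma_I\delta_I\pi_k^I,\quad\xi_I=e^I_l .$$
Since $X^I$ is an ordinary Gaussian Euler scheme, $\max_k|X_k^I|=\mathcal O(1)$. At level $0$ we have $e^I=0$. Let $M_j$ be the maximum of $\|\xi_I\|_p$ over intervals of level $j$, and put
$$\Sigma_j=(j+1)\sqrt h+\sum_{j'<j}M_{j'} .$$

**Step 1: comparing consecutive levels.** For $I$ of level $j\ge1$ we claim that
$$
e^I_k=\begin{cases}
e_k^{I_1}+\frac12\sigma_I\tilde\delta_I\,\pi_k^{I_1}+R_k^I,&k\in I_1,\\[2pt]
e_k^{I_2}+\xi_{I_1}+\frac12\sigma_I\tilde\delta_I\,(1-\pi_k^{I_2})+R_k^I,&k\in I_2,
\end{cases}\tag{3.2}
$$
with
$$\big\|\max_k|R^I_k|\big\|_p\le C\sqrt{H_j}\,(\sqrt h+M_{j-1}).\tag{3.3}$$

On $I_1$, (2.1) and Lemma 5(b) give, uniformly in $k$,
$$X^I_k=X^{I_1}_k+\sigma_Ia_1\pi^{I_1}_k+\mathcal O(\sqrt{hH_j}).$$
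As $\pi^I=\pi^{I_1}/2$ there, the first case follows.

Let $k_0$ be the midpoint of $I$. Put $y=X^{I_1}_{k_0}$ and $z=X^I_{k_0}-y$. Then
$$z=\sigma_Ia_1+\mathcal O(\sqrt{hH_j}),\qquad y-\bar X_{k_0}=\xi_{I_1}+\sigma_I\delta_{I_1}.$$
The pair $(y,\bar X_{k_0})$ is $\mathcal H_{k_0}$-measurable, hence independent of $B^{I_2}$. On $I_2$ we have $X^I=\Phi^{I_2}(y+z;B^{I_2}+a_2\pi^{I_2})$. Apply Lemma 5(b), and then Lemma 5(a) to the pair $(y,\bar X_{k_0})$. Up to a remainder satisfying (3.3),
$$X_k^I=X^{I_2}_k+\xi_{I_1}+\sigma_I(\delta_{I_1}+a_1)+\sigma_{k_0}(y)a_2\pi_k^{I_2}.$$
Both $\sigma_{k_0}(y)$ and $\sigma_{I_2}$ equal $\sigma_I+\mathcal O(\sqrt{H_j})$. Insert the values of $a_1,a_2$ and $\pi^I=(1+\pi^{I_2})/2$ to obtain the second case.

Iterating (3.2) down to level $0$ gives
$$\max_{k\in I}\|X^I_k-\bar X_k\|_p\le C\Sigma_j .\tag{3.4}$$

**Step 2: the endpoint error.** Put $\mu_I=\mathbb E[\xi_I\mid\mathcal H_i]$. Conditionally on $\mathcal H_i$, each of $X^I$ and $\bar X$ is driven by independent centred increments, and $\delta_I$ is centred. Thus
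$$\mu_I=h\sum_{k=i}^{l-1}\mathbb E[b_k(X^I_k)-b_k(\bar X_k)\mid\mathcal H_i],$$
and $\|\mu_I\|_p\le CH_j\Sigma_j$ by (3.4). Define
$$\zeta_I=(\xi_I-\mu_I)-(\xi_{I_1}-\mu_{I_1})-(\xi_{I_2}-\mu_{I_2}).$$
This variable is $\mathcal H_l$-measurable and centred given $\mathcal H_i$. So the $\zeta_I$ of any one level are martingale differences. By (3.2), $\xi_I-\xi_{I_1}-\xi_{I_2}=R^I_l$, and therefore
$$\|\zeta_I\|_p\le C\sqrt{H_j}\,\big(\sqrt h+M_{j-1}+\sqrt{H_j}\,\Sigma_j\big).$$
By telescoping, $\xi_I-\mu_I$ is the sum of $\zeta_{I'}$ over all dyadic $I'\subseteq I$ of positive level. There are $H_j/H_{j'}$ such intervals of level $j'$. BDG and Minkowski's inequality, applied on each level, give
$$M_j\le CH_j\Sigma_j+C\sqrt{H_j}\sum_{j'=1}^j\big(\sqrt h+M_{j'-1}+\sqrt{H_{j'}}\,\Sigma_{j'}\big)\le C\sqrt{H_j}\,\Sigma_j .$$
Hence $\Sigma_{j+1}\le(1+C\sqrt{H_j})\Sigma_j+\sqrt h$. Since $\sum_j\sqrt{H_j}\le C$, we obtain
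$$\Sigma_j\le C(j+1)\sqrt h,\qquad M_j\le C\varepsilon\sqrt{H_j}.\tag{3.5}$$

**Step 3: the supremum.** Iterate (3.2) from $I^*=[0,2^J]$. The terms containing $\tilde\delta$ contribute $\mathcal O(\varepsilon)$ uniformly in $k$, by Lemma 3 and $\max_I|\sigma_I|=\mathcal O(1)$. Level $j$ has at most $2T/H_j$ intervals. By (3.3) and (3.5), the other terms contribute at most
$$C\sum_j(2T/H_j)^{1/p}\,\varepsilon\sqrt{H_j}\le C\varepsilon$$
to $\|\max_k|e_k^{I^*}|\|_p$. Thus $\max_k|X_k^{I^*}-\bar X_k|=\mathcal O(\varepsilon)$.

The process $X^{I^*}$ is the Euler–Maruyama scheme driven by $B$. The standard error estimate on an interval of length $H$ is $\max_k|X_{t_k}-X_k^{I^*}|=\mathcal O(\sqrt{hH})$. On each grid interval,
$$X_t-X_{t_k}=\sigma_k(X_{t_k})(B_t-B_{t_k})+\mathcal O(h)$$
uniformly in $t$. Gaussian tail bounds then give $\max_k\sup_{t\in[t_k,t_{k+1}]}|X_t-X_{t_k}|=\mathcal O(\sqrt{h\log(1/h)})$. This proves the first assertion.

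The second follows from (3.5) for $I^*$ and the Euler–Maruyama estimate. The third follows from the first, because $\mathbb ED=\mathbb E\int_0^H[b_{k(t)}(X^n_t)-b(t,X_t)]\,dt$. ∎

## 4. Approximating Itô's formula along the walk

In this section $b,\sigma$ are smooth in $x$ with bounded derivatives. They are also *frozen*, that is, equal to $b_k,\sigma_k$ on $(t_k,t_{k+1}]$. Section 3 applies to such coefficients. Let $\mathcal L$ be the generator of $X$, and let $X^y$ be the solution started from $y$ at time $0$.

Let $w(t,x)$ be a function which, together with all its $x$-derivatives, is continuous and is $C^1$ in $t$ on each closed grid interval. Put
$$F=-(\partial_t+\mathcal L)w,\qquad V=\nabla w\,\sigma,\qquad\ell=1+|\nabla F|+|D^2w\,\sigma| .$$
Call $w$ *admissible* if, for all $y\in\mathbb R^d$ and $p<\infty$,
$$|w|+|\nabla w|+|F|\le\varpi,\qquad\Big\|\int_0^T\ell(t,X^y_t)^2dt\Big\|_p\le C_p(1+|y|)^{m_0}.\tag{4.1}$$
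Constants below may depend on those in (4.1), but not on derivatives of $b,\sigma$ beyond the first. Itô's formula and the first bound in (4.1) give
$$|w(t,x)-w(s,x)|\le\varpi(x)|t-s|^{1/2}.\tag{4.2}$$

**Proposition 6.** If $w$ is admissible, there are $\mathcal G_k$-measurable $\hat Y_k,\hat Z_k,\hat F_k$ with
$$\hat Y_{k+1}=\hat Y_k-h\hat F_k+\hat Z_k\Delta W_k$$
such that each of the following is $\mathcal O(\varepsilon)$:
$$\sup_{t\le T}|\hat Y_{k(t)}-w(t,X_t)|,\quad\Big(\int_0^T|\hat Z_{k(t)}-V(t,X_t)|^2dt\Big)^{1/2},\quad\sum_{k<n}\Big|h\hat F_k-\int_{t_k}^{t_{k+1}}F(t,X_t)\,dt\Big| .$$

*Proof.* We may treat each component separately, so let $w$ be scalar. All convolutions are in $x$.

**Step 1: local averages of $\ell$.** Fix $N>d+m_0$. For $0<\eta\le1$ put
$$K_\eta(x)=\eta^{-d}(1+|x|/\eta)^{-N},\qquad\lambda_\eta=(K_\eta*\ell^2)^{1/2}.$$
Write $\lambda=\lambda_\varepsilon$ and $\Lambda_k(x)^2=h^{-1}\int_{t_k}^{t_{k+1}}\lambda(t,x)^2dt$. Then $\lambda\ge c>0$, and
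$$\lambda(t,y)\le(1+|x-y|/\varepsilon)^N\lambda(t,x).\tag{4.3}$$
We claim that, uniformly in $\eta$,
$$\int_0^T\lambda_\eta(t,X_t)^2dt=\mathcal O(1),\qquad\int_0^T\lambda(t,X_t^n)^2dt=\mathcal O(1).\tag{4.4}$$

The maps $y\mapsto X^y_t$ are diffeomorphisms [14]. The processes $X-X^y$ and $\nabla X^y$ solve linear SDEs whose coefficients are bounded in terms of $L$. Consequently
$$\Pi_y=\sup_t\frac{|x_0-y|^N}{|X_t-X_t^y|^N}\cdot\sup_t|\det\nabla X^y_t|$$
has all moments bounded uniformly in $y\ne x_0$. A change of variables gives
$$
\begin{aligned}
\int_0^T\lambda_\eta(t,X_t)^2dt&=\int_0^T\!\!\int K_\eta(X_t-X^y_t)\,\ell(t,X^y_t)^2\,|\det\nabla X^y_t|\,dy\,dt\\
&\le\int K_\eta(x_0-y)\,\Pi_y\int_0^T\ell(t,X^y_t)^2dt\,dy .
\end{aligned}
$$
The inequalities of Minkowski and Hölder, with (4.1), prove the first bound in (4.4). The second follows from (4.3) and Proposition 4.

**Step 2: mollification.** Let $\rho$ be a smooth probability density supported in the unit ball, and let $\rho_\eta=\eta^{-d}\rho(\cdot/\eta)$. Put
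$$U=\rho_\varepsilon*w,\qquad\Gamma=-(\partial_t+\mathcal L)U .$$
We have $|\partial_tw|\le\varpi\ell$, and $\varepsilon^r|D^r\rho_\varepsilon|*\ell\le C\lambda$ for $r=0,1,2$. Hence
$$|U-w|\le\varpi\varepsilon,\quad|\nabla U|\le\varpi,\quad|D^2U|\le\varpi/\varepsilon,\quad|\partial_tD^rU|\le\varpi\varepsilon^{-r}\lambda\quad(r=0,1,2).\tag{4.5}$$
We also claim that
$$|\Gamma-\rho_\varepsilon*F|\le\varpi\varepsilon\lambda,\qquad|\Gamma|+|\nabla\Gamma|+|D^2U\sigma|+|(\partial_t+\mathcal L)\nabla U|\le\varpi\lambda.\tag{4.6}$$

These are commutator estimates in the style of [5]. Suppress $t$ and put $\vartheta=\sigma(x)-\sigma(y)$. Then
$$D^2U(x)\sigma(x)=\int\rho_\varepsilon(x-y)\,D^2w(y)\,(\sigma(y)+\vartheta)\,dy .$$
The part with $\sigma(y)$ is at most $C\lambda$. The part with $\vartheta$ is at most $\varpi$, after one integration by parts in $y$. Next, $\rho_\varepsilon*F-\Gamma=\mathcal LU-\rho_\varepsilon*\mathcal Lw$ equals
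$$\int\rho_\varepsilon(x-y)\Big\{\nabla w(y)(b(x)-b(y))+\operatorname{tr}[\vartheta^\top D^2w(y)\sigma(y)]+\tfrac12\operatorname{tr}[\vartheta^\top D^2w(y)\vartheta]\Big\}dy .$$
The first two terms are at most $\varpi\varepsilon\lambda$, and their $x$-gradients are at most $\varpi\lambda$. In the third term, integrate by parts once in $y$ and use
$$|\nabla_y(\rho_\varepsilon(x-y)\vartheta\vartheta^\top)|\le C\varepsilon^{1-d},\qquad|\nabla_x\nabla_y(\rho_\varepsilon(x-y)\vartheta\vartheta^\top)|\le C\varepsilon^{-d}.$$
Only first derivatives of $\sigma$ occur here, because $\nabla_x\nabla_y\vartheta=0$. So the third term is at most $\varpi\varepsilon$, and its gradient is at most $\varpi$. Since $|\nabla F|\le\ell$, the bounds on $\Gamma$ follow. The remaining bound follows from
$$(\partial_t+\mathcal L)\partial_rU=-\partial_r\Gamma-\nabla U\,\partial_rb-\operatorname{tr}[(\partial_r\sigma)^\top D^2U\sigma],\qquad r=1,\dots,d.$$

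For $s,t\in[t_k,t_{k+1}]$, (4.5) and $h\le\varepsilon^2$ give $|D^2U(t,y)-D^2U(s,y)|\le\varpi(y)\Lambda_k(y)$. Average the bound on $D^2U(s,y)\sigma_k(y)$ over $s$. Then use (4.3), the bound on $D^2U$, and the Lipschitz property of $\sigma_k$. For some $N'$ this yields
$$|D^2U(t,y)\sigma_k(x)|\le\varpi(x)(1+|x-y|/\varepsilon)^{N'}\Lambda_k(x),\qquad t\in[t_k,t_{k+1}].\tag{4.7}$$

**Step 3: the residuals.** Define
$$\hat Y_0=U(0,x_0),\qquad\hat Z_k=\nabla U(t_k,\bar X_k)\sigma_k(\bar X_k),\qquad h\hat F_k=\int_{t_k}^{t_{k+1}}\Gamma(t,\bar X_k)\,dt .$$
Then $\hat Y_k=U(t_k,\bar X_k)-\sum_{i<k}r_i$, where
$$r_k=U(t_{k+1},\bar X_{k+1})-U(t_k,\bar X_k)+h\hat F_k-\hat Z_k\Delta W_k .$$
Split the increment of $U$ into the time step, the drift step and the noise step. Bound the first two by (4.5). For the third, use Taylor's formula and (4.7). This gives $|r_k|\le h\,\varpi(\bar X_k)\Lambda_k(\bar X_k)$. By (4.4),
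$$\Big(\sum_k r_k^2\Big)^{1/2}=\mathcal O(\sqrt h).\tag{4.8}$$

For dyadic $I=[i,l]\subseteq[0,n]$ of level $j$, put
$$\beta_I=\mathbb E_i\sum_{k=i}^{l-1}r_k,\qquad A_I=\int_{t_i}^{t_l}\lambda(t,X^n_t)^2dt,\qquad\kappa_j=\sqrt h+\varepsilon\sqrt{H_j}.$$
We claim that
$$|\beta_I|\le\varpi(\bar X_i)\,\kappa_j\,(\mathbb E_iA_I)^{1/2}.\tag{4.9}$$

By the Markov property, it suffices to treat the scheme started at a deterministic point $x$ at time $t_i$. The claim concerns only the law of that scheme. We may therefore couple it, by Proposition 4, with the diffusion started at $(t_i,x)$. For the rest of this step, $X^n$ and $X$ denote these processes, and $\mathcal O$ refers to the starting point $x$.

By Itô's formula,
$$\beta_I=\mathbb E[U(t_l,\bar X_l)-U(t_l,X_{t_l})]+\mathbb E\int_{t_i}^{t_l}[\Gamma(t,X_t^n)-\Gamma(t,X_t)]\,dt .$$
By (4.3), $\lambda(t,\cdot)\le\mathcal O(1)\lambda(t,X^n_t)$ on the segment joining $X_t$ and $X^n_t$, with a factor independent of $t$. So (4.6) bounds the integral by $\mathcal O(\varepsilon\sqrt{H_j})A_I^{1/2}$.

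Put $D=\bar X_l-X_{t_l}$. Since $\sigma_{l-1}(\bar X_{l-1})-\sigma_i(x)=\mathcal O(\sqrt{H_j})$, Proposition 4 gives
$$D=-\sigma_{l-1}(\bar X_{l-1})\delta+D',\qquad\delta=\mathcal O(\sqrt h),\quad D'=\mathcal O(\varepsilon\sqrt{H_j}),\quad\mathbb ED=\mathcal O(\varepsilon H_j).$$
In particular $D=\mathcal O(\kappa_j)$. For some $y$ between $X_{t_l}$ and $\bar X_l$,
$$U(t_l,\bar X_l)-U(t_l,X_{t_l})=\nabla U(t_l,X_{t_l})D+\tfrac12D^2U(t_l,y)[D,D].$$
Write $D^2U[D,D]=D^2U[D-D',D+D']+D^2U[D',D']$. As $y-\bar X_{l-1}=\mathcal O(\varepsilon)$, (4.7) and (4.5) bound this by
$$\mathcal O(\kappa_j)\sqrt h\,\Lambda_{l-1}(\bar X_{l-1})+\mathcal O(\varepsilon H_j)\le\mathcal O(\kappa_j)A_I^{1/2}.$$
Here we used $A_I\ge h\Lambda_{l-1}(\bar X_{l-1})^2$ and $A_I\ge cH_j$.

For the linear term, Itô's formula for $\nabla U$, (4.6), BDG and Hölder's inequality give
$$\|\nabla U(t_l,X_{t_l})-\nabla U(t_i,x)\|_{3/2}\le\|\mathcal O(1)A_I^{1/2}\|_{3/2}\le\varpi(x)(\mathbb EA_I)^{1/2}.$$
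Therefore
$$|\mathbb E[\nabla U(t_l,X_{t_l})D]|\le\varpi(x)\big(|\mathbb ED|+(\mathbb EA_I)^{1/2}\|D\|_3\big)\le\varpi(x)\kappa_j(\mathbb EA_I)^{1/2}.$$
Cauchy–Schwarz bounds the expectations of the other two terms in the same way. This proves (4.9).

**Step 4: summing the residuals.** Return to the original processes. By (4.9), the dual Doob inequality and (4.4),
$$\Big(\sum_{I\text{ of level }j}\beta_I^2\Big)^{1/2}=\mathcal O(\kappa_j).\tag{4.10}$$
Put $\zeta_I=r_k-\beta_I$ for $I=[k,k+1]$, and $\zeta_I=\beta_{I_1}+\beta_{I_2}-\beta_I$ at positive levels. On each level these are martingale differences. Their square function is $\mathcal O(\kappa_j)$, by (4.8) and (4.10). Moreover,
$$\sum_{k=i}^{l-1}r_k=\beta_I+\sum_{I'\subseteq I}\zeta_{I'} .$$
Each interval $[0,k]$ is the union of its maximal dyadic subintervals, at most one of each level. Thus
$$\max_k\Big|\sum_{i<k}r_i\Big|\le\sum_j\Big(\max_{I\text{ of level }j}|\beta_I|+\max_k\Big|\sum_{I\subseteq[0,k]\text{ of level }j}\zeta_I\Big|\Big).$$
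By BDG, the right side is $\mathcal O(\sum_j\kappa_j)=\mathcal O(\varepsilon)$. Together with (4.2), (4.5) and Proposition 4, this proves the bound for $\hat Y$.

**Step 5: the bounds for $\hat Z$ and $\hat F$.** Let $\phi$ be $V$ or $F$, so that $|\nabla\phi|\le\varpi\ell$. Since $|\partial_\eta(\rho_\eta*\phi)|\le\rho_\eta*|\nabla\phi|\le\varpi\lambda_\eta$, Proposition 4 and (4.3) give
$$|(\rho_\varepsilon*\phi)(t,X^n_t)-\phi(t,X_t)|\le\mathcal O(1)\Big(\varepsilon\lambda(t,X_t)+\int_0^\varepsilon\lambda_\eta(t,X_t)\,d\eta\Big),$$
with a factor independent of $t$. By (4.4), the $L^2(dt)$ norm of this expression is $\mathcal O(\varepsilon)$.

For $t\in(t_k,t_{k+1})$, (4.5), (4.6) and the Lipschitz property of $\sigma_k$ give
$$|\nabla U(t_k,x)\sigma_k(x)-(\rho_\varepsilon*V)(t,x)|+|(\Gamma-\rho_\varepsilon*F)(t,x)|\le\varpi(x)\,\varepsilon\,(\Lambda_k(x)+\lambda(t,x)).$$
Evaluate this at $x=\bar X_k$ and use (4.4) once more. ∎

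## 5. The backward equation

### 5.1 Discrete stability

**Lemma 7.** Let $(y_k)_{k\le n}$ be $(\mathcal G_k)$-adapted, and put
$$a_k=y_k-\mathbb E_ky_{k+1},\qquad\nu_k=\big(h^{-1}\mathbb E_k|y_{k+1}-\mathbb E_ky_{k+1}|^2\big)^{1/2}.$$
Suppose $|a_k|\le L'h(|y_k|+\nu_k)+\gamma_k$, where $L'h\le\frac12$ and the random variables $\gamma_k\ge0$ need not be adapted. Then, for $p\ge2$,
$$\big\|\max_k|y_k|\big\|_p+\Big\|\Big(\sum_kh\nu_k^2\Big)^{1/2}\Big\|_p\le C\Big(\|y_n\|_p+\Big\|\sum_k\gamma_k\Big\|_p\Big).$$
Also $|h^{-1}\mathbb E_k[y_{k+1}\Delta W_k^\top]|\le\nu_k$.

*Proof.* The last assertion is Bessel's inequality. Consider a window $[k_0,k_1]$ of duration at most $\tau$. On it, $y_k=\mathbb E_k[y_{k_1}+\sum_{k\le i<k_1}a_i]$, and the martingale increments of $y$ sum to $y_{k_1}-y_{k_0}+\sum a_k$. Let $\mathcal N$ be the left side of the asserted bound, restricted to the window. It is finite because $\mathcal G_n$ is finite. The Doob, BDG and dual Doob inequalities give
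$$\mathcal N\le C_p\Big(\|y_{k_1}\|_p+\Big\|\sum|a_k|\Big\|_p\Big)\le C_p\Big(\|y_{k_1}\|_p+L'(\tau+\sqrt\tau)\mathcal N+\Big\|\sum\gamma_k\Big\|_p\Big).$$
Choose $\tau$ so small that the middle term can be absorbed. If $h\le\tau$, iterate over a bounded number of windows. If $h>\tau$, then $n\le T/\tau$, and it suffices to iterate the one-step bound $\|y_k\|_p\le C(\|y_{k+1}\|_p+\|\gamma_k\|_p)$. ∎

### 5.2 Smooth data

Assume (F) and (B$_1$). Mollify $b,\sigma,f,g$ in their spatial variables. This preserves the hypotheses, including (S) when it holds, with uniform constants. For fixed $n$, the continuous and discrete solutions converge in the norms of Theorem 1(ii) as the mollification is removed. We may therefore work with smooth data, provided our constants depend only on those in the hypotheses.

For smooth data we use the classical theory of Pardoux and Peng [16], applied on successive grid intervals if the data are frozen in time. The function $u(t,x)=Y^{t,x}_t$ is smooth in $x$ and solves
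$$(\partial_t+\mathcal L)u+f(t,x,u,v)=0,\qquad v=\nabla u\,\sigma .$$
We have $Y_t=u(t,X_t)$ and $Z_t=v(t,X_t)$. The derivatives of $\Theta=(X,Y,Z)$ in the initial point solve the formally differentiated equations.

Differentiating the PDE gives
$$(\partial_t+\mathcal L)\nabla u+f^{(1)}\big(t,(x,u,v);\nabla u,D^2u\,\sigma\big)=0,$$
where, with $\sigma^r$ and $z^r$ denoting columns and the coefficients evaluated at $(t,\theta)$,
$$f^{(1)}(t,\theta;P,Q)=f_x+f_yP+P\nabla b+\sum_{r=1}^q\big[Q^r\nabla\sigma^r+f_{z^r}(Q^r+P\nabla\sigma^r)\big].$$
This function is uniformly Lipschitz in $(P,Q)$. Under (S), it is Lipschitz in $\theta$ with constant $C(1+|P|+|Q|)$.

**Lemma 8.** The function $u$ satisfies (4.1). Under (S), so does $\nabla u$. This holds for both frozen and unfrozen data.

*Proof.* The standard BSDE estimate gives $|u|\le\varpi$. The pair $(\nabla Y,\nabla Z)$ solves a linear BSDE with bounded coefficients, source $f_x\nabla X$, and terminal value $\nabla g(X_T)\nabla X_T$. Hence $\sup_t|\nabla Y_t|$ and $\int|\nabla Z_t|^2dt$ are $\mathcal O(1)$. This holds from every starting time, so $|\nabla u|\le\varpi$.

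Since $\nabla Z_t=\nabla v(t,X_t)\nabla X_t$ and $\sup_t|(\nabla X_t)^{-1}|=\mathcal O(1)$, we get $\int|\nabla v(t,X_t)|^2dt=\mathcal O(1)$. For $w=u$ we have $|F|\le\varpi$ and $\ell\le\varpi+C|\nabla v|$. This proves the first assertion.

Under (S), $(D^2Y,D^2Z)$ solves a linear BSDE with the same bounded coefficients. Its terminal value is $\mathcal O(1)$. Its source is bounded by
$$C(|D^2X|+|\nabla X|^2+|\nabla Y|^2+|\nabla Z|^2),$$
whose time integral is $\mathcal O(1)$. Hence $|D^2u|+|\nabla v|\le\varpi$ and $\int|D^2Z_t|^2dt=\mathcal O(1)$. The identity $D^2Z=D^2v[\nabla X,\nabla X]+\nabla v\,D^2X$ now gives $\int|D^2v(t,X_t)|^2dt=\mathcal O(1)$. For $w=\nabla u$, the formula for $f^{(1)}$ gives $|F|\le\varpi$ and $\ell\le\varpi+C|D^2v|$. ∎

### 5.3 Proof of Theorem 1(ii)

**The case $\alpha=1$.** Freeze $b,\sigma,f$ on $(t_k,t_{k+1}]$ at their values at $t_{k+1}$. The scheme is unchanged. By standard stability, the continuous solution changes by $\mathcal O(\sqrt h)$ in the norms of (i) and (ii). So we may assume that the data are smooth and frozen.

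Apply Proposition 6 to $w=u$, and put $y_k=\bar Y_k-\hat Y_k$. Then $y_n=\mathcal O(\varepsilon)$. In the notation of Lemma 7, $|\bar Z_k-\hat Z_k|\le\nu_k$ and
$$a_k=hf(t_{k+1},\bar X_k,\bar Y_k,\bar Z_k)-h\hat F_k .$$
Since $F(t,X_t)=f(t_{k+1},\Theta_t)$ on the $k$-th grid interval, the lemma applies with
$$\gamma_k=\Big|h\hat F_k-\int_{t_k}^{t_{k+1}}F(t,X_t)\,dt\Big|+C\int_{t_k}^{t_{k+1}}\big(|\bar X_k-X_t|+|\hat Y_k-Y_t|+|\hat Z_k-Z_t|\big)dt .$$
Propositions 4 and 6 give $\sum\gamma_k=\mathcal O(\varepsilon)$. Lemma 7 and the triangle inequality finish this case.

**The case $\alpha<1$.** Mollify $g$ and $f$ in $x$ at scale $\varepsilon$. Also mollify $f$ in time at scale $\varepsilon^2$, after extending it constantly outside $[0,T]$. The resulting data satisfy
$$|g-g^\varepsilon|\le\varpi\varepsilon^\alpha,\qquad|f-f^\varepsilon|\le C\varepsilon^\alpha .$$
By continuous stability and Lemma 7, both solutions change by $\mathcal O(\varepsilon^\alpha)$.

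Put $M=\varepsilon^{\alpha-1}\ge1$. Then $|\nabla g^\varepsilon|\le M\varpi$ and $|\nabla_xf^\varepsilon|\le CM$. The increment of $f^\varepsilon$ over a time $\tau$ is at most
$$C\min(\tau^{\alpha/2},\varepsilon^{\alpha-2}\tau)\le CM\tau^{1/2}.$$
So $g^\varepsilon/M$ and $f^\varepsilon(t,x,My,Mz)/M$ satisfy (B$_1$) with a constant independent of $h$. Their continuous and discrete solutions are those of $(g^\varepsilon,f^\varepsilon)$ divided by $M$. The case $\alpha=1$ bounds the error for $(g^\varepsilon,f^\varepsilon)$ by $\mathcal O(M\varepsilon)=\mathcal O(\varepsilon^\alpha)$. ∎

### 5.4 Proof of Theorem 1(iii) and Corollary 2

Write $\bar Y_k=\bar u_k(\bar X_k)$ and $\bar Z_k=\bar v_k(\bar X_k)$. We prove the following estimate, which involves no coupling:
$$|u(t,x)-\bar u_k(x)|+|v(t,x)-\bar v_k(x)|\le\varpi(x)\varepsilon,\qquad t\in[t_k,t_{k+1}).\tag{5.1}$$
The bound for $u$ follows from (ii), started at $(t_k,x)$, and (4.2).

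**Step 1: smooth frozen data.** The functions $\bar u_k$ are smooth, by the implicit function theorem. Put
$$P_k=\nabla\bar u_k(\bar X_k),\qquad Q_k^r=h^{-1}\mathbb E_k[P_{k+1}\Delta W^r_k],\qquad\bar\Theta_k=(\bar X_k,\bar Y_k,\bar Z_k).$$
Differentiating the scheme gives
$$
\begin{aligned}
P_k&=\mathbb E_k[P_{k+1}](\mathrm{Id}+h\nabla b)+h\sum_rQ_k^r\nabla\sigma^r+h\Big(f_x+f_yP_k+\sum_rf_{z^r}\nabla\bar v_k^r\Big),\\
\nabla\bar v_k^r&=Q_k^r(\mathrm{Id}+h\nabla b)+\sum_s\mathbb E_k[P_{k+1}\chi^r_{k+1}\chi^s_{k+1}]\nabla\sigma^s .
\end{aligned}
$$
Let $a_k,\nu_k$ be the quantities of Lemma 7 for the process $P$. Since $\mathbb E[\chi^r\chi^s]=\mathbf 1_{\{r=s\}}$,
$$a_k=hf^{(1)}(t_{k+1},\bar\Theta_k;P_k,Q_k)+h\,o_k,\qquad|o_k|\le C(|a_k|+\sqrt h\,\nu_k).$$
For small $h$ this implies $|a_k|\le Ch(1+|P_k|+\nu_k)$. By Lemma 7, $\max_k|P_k|$ and $\sum h\nu_k^2$ are $\mathcal O(1)$. Consequently $\sum h|o_k|=\mathcal O(\sqrt h)$.

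Apply Proposition 6 to $w=\nabla u$, and call the resulting processes $\hat P,\hat Q,\hat F$. Lemma 7 applies to $P-\hat P$ with
$$
\begin{aligned}
\gamma_k={}&h|o_k|+\Big|h\hat F_k-\int_{t_k}^{t_{k+1}}F\,dt\Big|\\
&+C\int_{t_k}^{t_{k+1}}\Big(|\hat P_k-w|+|\hat Q_k-V|+(1+|w|+|V|)\,|\bar\Theta_k-\Theta_t|\Big)dt ,
\end{aligned}
$$
where $w,V,F$ are evaluated at $(t,X_t)$. By Proposition 6 and parts (i) and (ii), $\sum\gamma_k=\mathcal O(\varepsilon)$. Also $P_n-\hat P_n=\mathcal O(\varepsilon)$. It follows that $|P_0-\nabla u(0,x_0)|\le\varpi(x_0)\varepsilon$. Starting instead at any $(t_k,x)$ gives
$$|\nabla\bar u_k(x)-\nabla u(t_k,x)|\le\varpi(x)\varepsilon .$$
The definition of the scheme gives
$$\bar v_k(x)=\mathbb E\int_0^1\nabla\bar u_{k+1}\big(x+hb_k(x)+s\sqrt h\,\sigma_k(x)\chi_1\big)\,\sigma_k(x)\chi_1\chi_1^\top\,ds .$$
Use $|D^2u|\le\varpi$, $\mathbb E\chi_1\chi_1^\top=\mathrm{Id}$, and (4.2) for $\nabla u$. We obtain
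$$|\bar v_k(x)-\nabla u(t,x)\sigma_k(x)|\le\varpi(x)\varepsilon,\qquad t\in[t_k,t_{k+1}].$$

**Step 2: removing the freezing.** Let $u$ and $u^*$ belong to the smooth unfrozen and frozen data respectively, and put $\psi=u-u^*$. We know that $|\psi|\le\varpi\sqrt h$. It suffices to show that $|\nabla\psi|\le\varpi\sqrt h$.

Under (S)(b), the coefficients of the two linear systems for $(\nabla X,\nabla Y,\nabla Z)$ differ by at most $C(\sqrt h+|\Theta_t-\Theta^*_t|)$. The $L^2(dt)$ norm of this quantity is $\mathcal O(\sqrt h)$, as is $\nabla g(X_T)-\nabla g(X_T^*)$. Standard stability gives the assertion.

Under (S)(a), subtract the two PDEs and use $|D^2u^*|\le\varpi$. This shows that $\phi=-(\partial_t+\mathcal L)\psi$ satisfies $|\phi|\le\varpi\sqrt h+C|\nabla\psi|$. Also
$$\psi(t,x)=\int_t^T\mathbb E\phi(s,X^{t,x}_s)\,ds .$$
By ellipticity, the Bismut–Elworthy–Li formula [7] gives
$$|\nabla_x\mathbb E\phi(s,X_s^{t,x})|\le C(s-t)^{-1/2}\|\phi(s,X^{t,x}_s)\|_2 .$$
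For $m$ large, the function $\mathcal N(t)=\sup_x(1+|x|)^{-m}|\nabla\psi(t,x)|$ is bounded and satisfies
$$\mathcal N(t)\le C\sqrt h+C\int_t^T(s-t)^{-1/2}\mathcal N(s)\,ds .$$
Iterating once and applying Gronwall's lemma gives $\mathcal N\le C\sqrt h$.

**Step 3: conclusion.** We have proved (5.1) for smooth data. Now remove the mollification. The functions $u$ converge pointwise and satisfy $|D^2u|\le\varpi$ uniformly, so their gradients converge too. Hence (5.1) passes to the limit. The limits $u,v$ are continuous, they are locally Lipschitz in $x$ with constant $\varpi$, and $v(t,X_t)$ is the continuous version of $Z$.

Thus, under **any** coupling and for all $t<T$,
$$|Y_t-Y^n_t|+|Z_t-Z_t^n|\le C(1+|X_t|+|X^n_t|)^m\big(\varepsilon+|X_t-X^n_t|\big).$$
Part (i) now gives (iii). For the Skorokhod embedding, [11, Lemma 5.2(v)] gives $\max_k\|X_{t_k}-\bar X_k\|_p\le C_ph^{1/4}$ for all $p\ge2$. Since $\|X_t-X_{t_{k(t)}}\|_p\le C_p\sqrt h$, Corollary 2 follows. ∎

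## 6. Optimality

We prove Theorem 1(iv) by the classical argument of Erdős–Rényi type [8]. Take all dimensions equal to one, with $x_0=0$, $b=f=0$ and $\sigma=1$. Then $X=B$ and $\bar X=W$. If $g(x)=x$, then $Y=B$ and $\bar Y=W$. If $g(x)=x^2/2$, then $Z=B$ and $\bar Z=W$. It therefore suffices to bound $\max_{k<n}|B_{t_k}-W_k|$ from below.

Let $l=\lfloor\frac16\log n\rfloor$, and take $\lfloor(n-1)/l\rfloor$ consecutive blocks of $l$ steps. On each block the walk moves by at most $l\sqrt h$. For large $n$, the Brownian increment on a block exceeds $2l\sqrt h$ with probability
$$\mathbb P\big(\mathcal N(0,1)>2\sqrt l\big)\ge e^{-3l}\ge n^{-1/2}.$$
These events are independent, so at least one occurs with probability tending to one. When one occurs, $\max_{k<n}|B_{t_k}-W_k|\ge l\sqrt h/2$, whatever the coupling. ∎
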